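# Increasing shrinkage priors for latent factor models in high dimensions: inconsistency and a remedy

Claude

*Autonomous unpublished manuscript*

## Abstract

When the number of factors is unknown, a Bayesian factor model is usually given too many columns of loadings and a prior that shrinks the surplus away. We study the resulting posterior for $n$ observations on $p=n^{\alpha+o(1)}$ variables, $\alpha>1$, with factors strong enough for the sample covariance matrix to be consistent. Under a structured matrix normal prior with multiplicative gamma process scales, the variance attributed to the weakest true factor is at least halved in the usual standardised setting. We find the exact limit, which for known idiosyncratic variances is a step function of $\alpha$. We also find the sharp factor strength above which this bias gives way to a reversal of the order of the columns. The multiplicative gamma process with Student-$t$ local scales is inconsistent for a different reason: it splits a single factor. Under the cumulative shrinkage process, the number of active factors takes the largest value that the truncation allows, whatever the true number. In contrast, the structured matrix-$t$ prior gives a posterior that contracts at the optimal rate, up to a factor $n^{o(1)}$, and reveals the number of factors.

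## 1 Introduction

A Gaussian factor model describes centred observations $y_1,\ldots,y_n\in\mathbb R^p$ through

$$y_i=\Lambda\eta_i+\epsilon_i,\qquad \eta_i\sim \mathrm N_H(0,I_H),\qquad \epsilon_i\sim \mathrm N_p(0,\Sigma),$$

where $\Lambda$ is a $p\times H$ loadings matrix and $\Sigma=\mathrm{diag}(\sigma_1^2,\ldots,\sigma_p^2)$. The covariance matrix is $\Omega=\Delta+\Sigma$. Following Heaps and Jermyn (2022), we call $\Delta=\Lambda\Lambda^T$ the *shared variation matrix*.

The number of factors is rarely known. The standard Bayesian response is to choose $H$ generously and to shrink later columns more strongly than earlier ones. In the multiplicative gamma process (MGP) of Bhattacharya and Dunson (2011), column $h$ has scale $\psi_h$, where

$$\psi_h^{-1}=\varrho_1\cdots\varrho_h,\qquad \varrho_1\sim\mathrm{Gam}(a_1,1),\qquad \varrho_l\sim\mathrm{Gam}(a_2,1)\quad(l\ge2),\tag{1}$$

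and the $\varrho_l$ are independent; see also Durante (2017). The cumulative shrinkage process (CUSP) of Legramanti et al. (2020) uses spike-and-slab scales instead. Heaps and Jermyn (2022) combine (1) with matrix normal and matrix-$t$ distributions in order to express beliefs about $\Delta$. In each case the hope is that one posterior will deliver both the covariance matrix and the number of factors, even when $p$ far exceeds $n$.

Existing theory does not say whether this hope is justified. Bhattacharya and Dunson (2011) and Legramanti et al. (2020) prove weak consistency for fixed $p$. The high-dimensional results of Pati et al. (2014), Ohn and Kim (2022) and Ohn et al. (2024) concern sparse loadings and priors designed for sparsity. Mauri and Dunson (2026) obtain contraction rates in an overfitted model, but for an empirical Bayes surrogate in which the factors are fixed at a spectral estimate. The closest work is that of Ma and Liu (2022). They show that the likelihood controls the scale of the loadings only weakly in high dimensions, so that independent diffuse priors inflate it. They also report simulations in which informative priors on the column scales affect the size of the loadings. To our knowledge, the high-dimensional limits of the MGP and CUSP posteriors have not been determined.

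In this paper we show that these priors fail when $p\gg n$, in three different ways. Under the matrix normal prior with scales (1), redundant columns deflate a true factor by a constant that we compute. Under the CUSP, redundant columns are declared active. Under the MGP with local scales, a single factor is split. None of the failures can be removed by a different fixed choice of hyperparameters in the column scales, apart from the threshold described in Theorem 1. We then show that the matrix-$t$ prior of Heaps and Jermyn (2022), introduced for its flexibility in elicitation, has an essentially optimal posterior.

Section 2 sets out the assumptions and the parameterisation on which the analysis rests. Section 3 treats the two structured priors, and Section 4 treats the CUSP and the MGP with local scales. Section 5 discusses the scope of the results. All proofs are in the Supplementary Materials that follow it.

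## 2 Parameterisation of the Bayesian factor model

Write the $n\times p$ data matrix as $Y=M_0+E$, with $M_0=F_0\Lambda_0^T$. Here $F_0$ is an $n\times r$ matrix of independent standard normal variables, the rows of $E$ are independent $\mathrm N_p(0,\Sigma_0)$ vectors independent of $F_0$, and $\Sigma_0$ is diagonal. The columns of $\Lambda_0$ are $\lambda_{01},\ldots,\lambda_{0r}$. Put $\Delta_0=\Lambda_0\Lambda_0^T$ and $\Omega_0=\Delta_0+\Sigma_0$.

Except in Section 4.2, the prior for the loadings has the form

$$\Lambda\mid B\sim \mathrm N_{p,H}(0,\Phi,B),\qquad B\sim\pi,\tag{2}$$

so that $\mathrm{vec}(\Lambda)$ has conditional covariance $B\otimes\Phi$. The among-row scale matrix $\Phi$ is given. We assume the following, with $C_0$ a constant.

- **(A1)** As $n\to\infty$, $\log p/\log n\to\alpha>1$. The number $r\ge1$ is fixed, and $r<H=n^{o(1)}$.
- **(A2)** The eigenvalues of $\Phi$ and $\Sigma_0$ lie in $[1/C_0,C_0]$. The matrix $\Lambda_0^T\Phi^{-1}\Lambda_0/p$ is diagonal and converges to $\mathrm{diag}(s_1,\ldots,s_r)$, where $s_1>\cdots>s_r>0$.
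- **(A3)** Either $\Sigma=\Sigma_0$ is *known*, or it is *unknown*. In the latter case the $\sigma_j^2$ are *a priori* independent of each other and of everything else, with a fixed density that is supported on $[1/C_0,C_0]$ and bounded away from zero there.
- **(A4)** For some constant $C$, $\pi(C^{-1}I\le B\le CI)\ge e^{-n}$.

Diagonality in (A2) only fixes the rotation of $\Lambda_0$. Assumption (A3) allows truncated inverse gamma priors, and (A4) is verified for each prior that we consider. Since $\|\Omega_0\|\asymp p$, where $\|\cdot\|$ is the spectral norm, the natural loss is $\|\Omega-\Omega_0\|/p$. The sample covariance matrix has loss of order $n^{-1/2}$.

Probabilities refer to the joint law of the data and one draw from the posterior. An event holds *with high probability* if its probability tends to one, and $o(\cdot)$ refers to convergence in probability. Put $L=H\log n=n^{o(1)}$. We write $\xi\preceq\zeta$ if $|\xi|\le L^C\zeta$ for some constant $C$, and we set

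$$\omega=\sqrt{n/p}+\delta,\qquad \delta=\begin{cases}0,&\Sigma\text{ known},\\ n^{-1/2},&\Sigma\text{ unknown}.\end{cases}$$

Let $F$ be the $n\times H$ matrix with rows $\eta_i^T$. We move the column scales from the loadings to the factors by defining

$$X=\Lambda B^{-1/2},\qquad Z=FB^{1/2},\qquad M=ZX^T=F\Lambda^T.$$

Then $\Delta=XBX^T$. *A priori*, $X\sim\mathrm N_{p,H}(0,\Phi,I)$ is independent of $(Z,B)$, and the rows of $Z$ are independent $\mathrm N_H(0,B)$ vectors given $B$. The likelihood does not involve $B$. Hence the posterior for $B$ given everything else is proportional to

$$|B|^{-n/2}\exp\{-\mathrm{tr}(B^{-1}Z^TZ)/2\}\,\pi(dB).\tag{3}$$

## 3 Structured prior distributions

### 3.1 What the data determine

Write the singular value decomposition of $Z$ as $\sum_{k=1}^H\sqrt{x_k}\,u_kv_k^T$, with $x_1\ge\cdots\ge x_H$. Proposition 1 describes the part of the posterior that is the same for every choice of $\pi$.

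**Proposition 1.** *Under (2) and (A1)–(A4), with high probability:*

1. *$\|M-M_0\|_F^2\preceq p$ and $\|X\|_F^2\preceq p$;*
2. *for $k\le r$, $x_k/n=s_k+o(1)$ and $Xv_k=\pm s_k^{-1/2}\lambda_{0k}+o(\sqrt p)$;*
3. *$x_{r+1}\preceq\omega$.*

Thus (3) is the posterior for an $H\times H$ covariance matrix, given a sample whose covariance has $r$ eigenvalues near $s_1,\ldots,s_r$ and $H-r$ eigenvalues much smaller than $1/n$. Everything now depends on how $\pi$ responds to such a nearly singular sample.

### 3.2 A matrix normal prior

Take $B=\Psi=\mathrm{diag}(\psi_1,\ldots,\psi_H)$ with the prior (1), for any fixed $a_1,a_2>0$. This is the structured matrix normal prior of Heaps and Jermyn (2022). When $\Phi=I$, it is the MGP without local scales.

**Theorem 1.** *Assume (A1)–(A3). With high probability,*

$$\Big\|\Delta-\sum_{k<r}\lambda_{0k}\lambda_{0k}^T-\theta\,\lambda_{0r}\lambda_{0r}^T\Big\|=o(p)$$

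*for a random $\theta>0$ with the following properties.*

*(a) If $s_r<1$, then $\theta\le1/2+o(1)$.*

*(b) Suppose either that $\Sigma$ is unknown and $\alpha<5/2$, or that $\Sigma$ is known and $\alpha$ is not an odd integer. Put*

$$m=\Big\lceil\frac{\alpha-1}2\Big\rceil,\qquad s^*=\frac{(1+m)^{1+1/m}}{e},$$

*and suppose $H\ge r+m$.*

- *If $s_r<s^*$, then $\theta\to1/(1+m)$.*
- *If $s_r>s^*$, then $\theta\to1$. In this case the first $H-r$ columns of $\Lambda$ have total squared norm $o(p)$, and the last $r$ columns equal the true ones, up to order, sign and an error $o(\sqrt p)$.*

The proof is in Section S3. If $\Phi=I$ and the variables have unit variance, then $s_1+\cdots+s_r<1$ and part (a) always applies. The posteriors for $\Delta$ and $\Omega$ are then inconsistent for every $\alpha>1$.

Under the conditions of part (b), $1<\alpha<3$ gives $m=1$ and $s^*=4/e$, so the weakest factor is exactly halved. Above $s^*$ the covariance matrix is recovered, but the last column is an essential one. A rule that discards trailing columns, such as that of Schiavon and Canale (2020) with a proportion of explained variance near one, then reports $H$ factors.

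The case $r=1$, $H=2$ shows the mechanism. Suppose that the two columns of $Z$ have squared norms close to $ns_1$ and $0$. In (3), each column contributes a factor $\varrho_1^{n/2}$, but only the first contributes to the exponent. So $\varrho_1$ is roughly $\mathrm{Gam}(n,ns_1/2)$, and $\psi_1\approx s_1/2$.

In general, the exponential tail in (1) lets the scale fall by a factor of only about $n$ per column. With $\Sigma$ known, $m$ redundant columns lie above the level $(np)^{-1/2}$ at which the data cease to detect them. Each of these adds another $n/2$ to the shape parameter.

### 3.3 A matrix-$t$ prior

The matrix-$t$ prior of Heaps and Jermyn (2022), with $\varsigma>2$ degrees of freedom, is the case of (2) in which

$$B^{-1}\mid\Psi\sim\mathrm W_H\big(\varsigma+H-1,\{(\varsigma-2)\Psi\}^{-1}\big)$$

and $\Psi$ has the prior (1). It gives the same conditional mean $E(\Delta\mid\Psi)=\mathrm{tr}(\Psi)\Phi$ as the matrix normal prior.

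**Theorem 2.** *Assume (A1)–(A3) and fix $\varsigma>2$. With high probability, $\|\Omega-\Omega_0\|\preceq p/\sqrt n$ and the $(r+1)$th eigenvalue of $\Delta$ is $\preceq p/n$. In particular, exactly $r$ eigenvalues of $\Delta$ exceed $p/\sqrt n$.*

The proof is in Section S4. The rate is optimal up to the factor $L^C$, because the laws of $Y$ under $\Lambda_0$ and $(1+n^{-1/2})\Lambda_0$ have bounded Kullback–Leibler divergence. The result needs no tuning to $p$, $r$ or the factor strengths. The matrix-$t$ prior succeeds because $B$ can be much larger than $\Psi$ at little cost, so the pressure from redundant columns is not passed on to the true factors.

## 4 Exchangeable prior distributions

### 4.1 The cumulative shrinkage process

In the truncated CUSP, $B=\mathrm{diag}(\psi_1,\ldots,\psi_H)$. Let $\upsilon_1,\ldots,\upsilon_{H-1}$ be independent $\mathrm{Beta}(1,a_0)$ variables and set $\upsilon_H=1$. Given these, the columns are independent and column $h$ is *active* with probability $\prod_{l\le h}(1-\upsilon_l)$. An active column has an inverse gamma scale with parameters $(a_\theta,b_\theta)$, and an inactive one has $\psi_h=\theta_\infty>0$. The number of factors is estimated by the number $H^*\le H-1$ of active columns.

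**Theorem 3.** *Assume (A1)–(A3). For any fixed positive $a_0$, $a_\theta$, $b_\theta$ and $\theta_\infty$, $H^*=H-1$ with high probability.*

The proof is in Section S5. The estimate does not depend on $r$. A redundant column needs a scale near zero, which the slab can offer, at order $1/n$, and the fixed spike cannot.

### 4.2 The multiplicative gamma process with local scales

The original prior of Bhattacharya and Dunson (2011) takes $\Lambda=X\Psi^{1/2}$, with $\Psi$ as in (1) and with independent Student-$t_\nu$ entries in $X$. It is not of the form (2).

**Theorem 4.** *Assume (A1) and (A2), with $r=1$, $\Phi=I$, fixed $H\ge2$ and known $\Sigma$, and let $\nu>2$. Suppose that the empirical distribution of the entries of $\lambda_{01}$ converges weakly to a law $\mu$ whose log-density is a concave function of $\lambda^2$, such as a centred normal or uniform law. Then there is $c>0$ such that, with high probability, either $\|\Delta\|\ge\|\Delta_0\|+p$ or $\Delta$ has two eigenvalues exceeding $cp$. In particular, $\|\Omega-\Omega_0\|\ge\min(c,1)\,p$.*

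The proof is in Section S6. A sum of two $t$ variables fits light-tailed loadings better than one does. The posterior gains order $p$ in log-likelihood by sharing the factor between columns, at a prior cost of only $n\log n$.

## 5 Discussion

When $p\gg n$, the data determine the product of factors and loadings very accurately, but its division into the two is governed by terms of order $n$. Priors with exponential tails in the column precisions act at exactly this order. For the structured priors of Heaps and Jermyn (2022), the choice between the matrix normal and matrix-$t$ versions therefore decides whether the posterior is consistent.

The results have limits. They concern truncated models, and we do not treat $H=\infty$. The matrix $\Phi$ is fixed and well conditioned, the factors are strong, $\varsigma$ is fixed, and the prior for the idiosyncratic variances has compact support. Theorem 4 covers one factor and known $\Sigma$ only. Finally, the theorems describe the exact posterior. A Gibbs sampler that stays in one mode may behave differently, and may even appear to behave better.

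---

# Supplementary Materials

Throughout, $c$ and $C$ are positive constants whose values may change, and $n$ is large. The Euclidean norm is $|\cdot|$, and a subscript on $X$, $Z$ or $E$ selects a column. We put $w_h=|Z_h|^2$, $\tau_h=1/\psi_h$, $\psi_0=1$, $\varrho_{H+1}=0$ and $d(y)=y-1-\log y\ge0$. For matrices, $\preceq$ refers to the spectral norm.

## S1 Two lemmas

The first lemma uses group moves, familiar in simulation from Liu and Sabatti (2000), as a tool for proof.

**Lemma 1.** *Let $\vartheta$ have density proportional to $e^{J}$ with respect to some measure. Let $T_1,\ldots,T_N$ be bijections that multiply this measure by constants $j_1,\ldots,j_N$. With probability at least $1-1/n$,*

$$J(T_i\vartheta)+\log j_i\le J(\vartheta)+\log(nN)\quad\text{for all }i.$$

*Proof.* A change of variables gives $E\,[j_i\exp\{J(T_i\vartheta)-J(\vartheta)\}]\le1$. Apply Markov's inequality and a union bound. ∎

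We use two standard Gaussian inequalities.

- **(G1)** The singular values of an $n\times l$ standard normal matrix are at most $\sqrt n+\sqrt l+t$ and, if $l\le n$, at least $\sqrt n-\sqrt l-t$, except with probability $2e^{-t^2/2}$ (Davidson and Szarek, 2001).
- **(G2)** For standard normal $z$ and $A\ge0$, $|z^TAz-\mathrm{tr}A|\le2\|A\|_F\sqrt t+2\|A\|t$, except with probability $2e^{-t}$ (Laurent and Massart, 2000).

Put $\hat\sigma_j^2=|E_j|^2/n$ and $\hat\Sigma=\mathrm{diag}(\hat\sigma_j^2)$. Then, with high probability,

$$\|E\|^2\le Cp,\qquad F_0^TF_0/n-I\preceq n^{-1/2},\qquad \hat\Sigma-\Sigma_0\preceq n^{-1/2}.$$

For $t\ge0$, define $K_t=(\Sigma+t\Phi)^{-1}$ and $W_t=K_t\Phi K_t$. For a constant $C'$, let $\mathcal S$ be the set of diagonal $\Sigma$ with entries in $[1/C_0,C_0]$ and $\|\Sigma-\Sigma_0\|_F^2\le L^{C'}p\delta^2$.

**Lemma 2.** *With high probability, uniformly over $t\ge0$ and $\Sigma\in\mathcal S$,*

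$$\|EW_tE^T-\mathrm{tr}(W_t\Sigma)I\|+\|EW_t\Lambda_0\|\preceq p\omega/(1+t)^2.$$

*Proof.* Put $\bar K=(1+t)K_t$ and $\bar W=\bar K\Phi\bar K$, with a subscript $0$ when $\Sigma=\Sigma_0$. These matrices are uniformly bounded and are Lipschitz functions of $t/(1+t)\in[0,1]$.

For fixed $t$, (G1), (G2) and a $1/4$-net of the unit sphere in $\mathbb R^n$ give

$$\|E\bar W_0E^T-\mathrm{tr}(\bar W_0\Sigma_0)I\|+\|E\bar W_0\Lambda_0\|\le C\sqrt{np}.$$

For $A\in\{\bar K_0,\bar W_0\}$, (G1) and a union bound show that, for every $l$, every set of $l$ columns of $EA$ has squared spectral norm at most $C(n+l\log p)$. These statements fail with probability at most $Ce^{-n}$. A grid of spacing $1/p$ in $t/(1+t)$ extends them to all $t$.

Now let $D=\Sigma-\Sigma_0\ne0$ and $l=\min(p,\lceil\|D\|_F^2\rceil)$. For a unit vector $u$, put $z=AE^Tu$, and let $S$ be the sum of the $l$ largest $z_j^2$. Every other $z_j^2$ is at most $S/l$, so $|Dz|^2\le CS$. Hence

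$$\|EAD\|^2\le C(n+l\log p)\preceq p\omega^2.$$

The resolvent identity gives

$$\bar W-\bar W_0=-(1+t)^{-1}(\bar K_0D\bar W+\bar W_0D\bar K),$$

so $E(\bar W-\bar W_0)\preceq\sqrt p\,\omega$. It also gives $|\mathrm{tr}(\bar W\Sigma)-\mathrm{tr}(\bar W_0\Sigma_0)|\le C\sqrt p\,\|D\|_F\preceq p\delta$. Since $\|E\|+\|\Lambda_0\|\le C\sqrt p$, the lemma follows. ∎

## S2 Proof of Proposition 1

**Step 1: a crude bound.** This step is the usual prior mass argument (Ghosal et al., 2000). Up to an additive constant, minus twice the log-likelihood of $(M,\Sigma)$ is

$$\mathcal Q=n\sum_jd(\hat\sigma_j^2/\sigma_j^2)+\|(M-M_0)\Sigma^{-1/2}\|_F^2-2\,\mathrm{tr}\{E^T(M-M_0)\Sigma^{-1}\}.$$

The matrix $M-M_0$ has rank at most $2H$, so the last term is at most $C\sqrt{Hp}\,\|M-M_0\|_F$ in modulus. Therefore

$$\mathcal Q\ge cn\|\Sigma-\hat\Sigma\|_F^2+c\|M-M_0\|_F^2-CHp.$$

Consider the set on which $Z$ and $X$ are within $1/p$ of $(F_0,0)$ and $(\Lambda_0,0)$ in Frobenius norm, and $\|\Sigma-\Sigma_0\|\le n^{-1/2}$. On this set $\mathcal Q\preceq p$. By (A3) and (A4), its prior probability is at least $e^{-CpL}$. Hence the density of the posterior with respect to the prior is at most

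$$\exp\big(L^Cp-cn\|\Sigma-\hat\Sigma\|_F^2-c\|M-M_0\|_F^2\big).\tag{S1}$$

It follows that, with high probability, $\|M-M_0\|_F^2\preceq p$ and $\Sigma\in\mathcal S$ for a suitable $C'$. The prior tail of $\|X\|_F^2$ is exponential beyond $CpH$, so (S1) also gives $\|X\|_F^2\preceq p$. This proves part 1.

From now on we condition on $\Sigma\in\mathcal S$. All bounds are uniform in $\Sigma$.

**Step 2: integrating out $X$.** Given $Z$, the vector $\mathrm{vec}(Y)$ is normal with covariance $\Sigma\otimes I+\Phi\otimes G$, where $G=ZZ^T$. Let $\ell(G)$ be the log-likelihood, normalised so that $\ell(0)=0$. Since $\|Y\|_F^2\le Cnp$, the function $\ell$ is $Cnp$-Lipschitz in spectral norm. Diagonalising $G$ gives $\ell(G)=\sum_kf(x_k,u_k)$, where

$$-2f(x,u)=\log|\Sigma+x\Phi|-\log|\Sigma|+u^TY(K_x-K_0)Y^Tu.$$

Differentiating, $2\,\partial_tf(t,u)=u^TA_tu-b_t$, where

$$A_t=YW_tY^T-\mathrm{tr}(W_t\Sigma)I,\qquad b_t=t\,\mathrm{tr}\{(K_t\Phi)^2\}\asymp pt/(1+t)^2.$$

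Let $Q$ be the projection onto the column space of $F_0$, and put $Q'=I-Q$ and $e_t=p/(1+t)^2$. Expanding $Y=F_0\Lambda_0^T+E$ and using Lemma 2,

$$cne_tQ\le QA_tQ\le Cne_tQ,\qquad Q'A_tQ\preceq\sqrt n\,\omega e_t,\qquad Q'A_tQ'\preceq\omega e_t.\tag{S2}$$

**Step 3: matrices supported on the true factors.** Put $U=F_0(F_0^TF_0)^{-1/2}$ and $\hat S=U^TY\Phi^{-1}Y^TU/p$. Then $\hat S/n\to\mathrm{diag}(s_k)$.

With $C_1=C_0^2$, we have $\Phi/C_1\le\Sigma\le C_1\Phi$. So for all $x\ge0$,

$$K_x\ge\frac{\Phi^{-1}}{x+C_1},\qquad \log|\Sigma+x\Phi|\ge\log|\Phi|+p\log(x+C_1)-\frac{C_1^3\,p}{x+C_1}.$$

Let $\Gamma\ge0$ be $r\times r$. Up to a term free of $\Gamma$, the quantity $-2\ell(U\Gamma U^T)/p$ is therefore at least

$$\log|\Gamma+C_1I|+\mathrm{tr}\{(\Gamma+C_1I)^{-1}(\hat S-C_1^3I)\}.$$

At $\Gamma=\hat S$ it is at most $\log|\hat S+C_1I|+r$, up to the same term. Consequently

$$\ell(U\hat SU^T)-\ell(U\Gamma U^T)\ge\frac p2\Big\{\sum_{k=1}^r d(\gamma_k)-\frac Cn\Big\},$$

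where the $\gamma_k$ are the eigenvalues of $(\Gamma+C_1I)^{-1}(\hat S-C_1^3I)$. Thus $\ell^*=\sup_\Gamma\ell(U\Gamma U^T)$ is attained at some $\Gamma^*$, and

$$\ell(U\Gamma U^T)\ge\ell^*-o(p)\quad\text{implies}\quad\Gamma/n\to\mathrm{diag}(s_k).\tag{S3}$$

For a large constant $K$, consider the ball of radius $n^{-K}$ about $Z=(U\Gamma^{*1/2},0)$. On it $\ell\ge\ell^*-1$, and by (A4) its prior probability is at least $e^{-CnL}$. Hence, with high probability,

$$\ell(G)\ge\ell^*-CnL.\tag{S4}$$

**Step 4: comparison.** Choose an orthonormal basis $u_1^\circ,\ldots,u_r^\circ$ for the range of $Q$ by applying Gram–Schmidt to $Qu_1,\ldots,Qu_r$, completing it arbitrarily if necessary. Put $G^\circ=\sum_{k\le r}x_ku_k^\circ u_k^{\circ T}$.

Let $P_t$ and $P_t^\circ$ be the spectral projections of $G$ and $G^\circ$ on $(t,\infty)$, and let $q_t$ be the rank of $P_t$. By Step 2,

$$2\{\ell(G)-\ell(G^\circ)\}=\int_0^\infty\big[\mathrm{tr}\{(P_t-P_t^\circ)A_t\}-(q_t-r)_+b_t\big]\,dt.$$

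By construction, $0\le QP_tQ\le P_t^\circ$. Put $\kappa_t=\mathrm{tr}(P_t^\circ-QP_tQ)$. Then

$$\mathrm{tr}(Q'P_tQ')=(q_t-r)_++\kappa_t,\qquad \|Q'P_tQ\|_F^2=\mathrm{tr}\{QP_tQ-(QP_tQ)^2\}\le\kappa_t.$$

Splitting the trace into blocks and using (S2),

$$\begin{aligned}\mathrm{tr}\{(P_t-P_t^\circ)A_t\}&\le e_t\big[-cn\kappa_t+L^C\omega\sqrt{n\kappa_t}+L^C\omega\{(q_t-r)_++\kappa_t\}\big]\\&\le e_t\big[-cn\kappa_t+L^C\omega^2+L^C\omega(q_t-r)_+\big].\end{aligned}$$

For any $x\ge0$ we also have

$$\int_0^x\frac{L^C\omega-ct}{(1+t)^2}\,dt\le L^C\omega^2-c\min(x,1)^2.$$

Apply this with $x=x_k$ for each $k>r$, and combine with (S4) and $n\le p\omega^2$. The result is

$$\{\ell^*-\ell(G^\circ)\}+n\int_0^\infty\kappa_te_t\,dt+p\min(x_{r+1},1)^2\preceq p\omega^2.$$

All three terms are non-negative. The third gives part 3. By (S3), the first gives $x_k/n\to s_k$ and $F_0^Tu_k^\circ/\sqrt n=\pm\mathbf e_k+o(1)$ for $k\le r$, where $\mathbf e_k$ is a coordinate vector.

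For $t\in[1,2]$, the projection $P_t$ is onto the span of $u_1,\ldots,u_r$, so the second term gives $\kappa_1\preceq\omega^2/n$. Hence $|u_k-u_k^\circ|=o(1)$ for $k\le r$. Part 2 now follows from $Xv_k=M^Tu_k/\sqrt{x_k}$ and part 1.

Finally, $|Qu_k|^2\le\kappa_1$ for $k>r$. With (S2), this yields a bound needed below:

$$\partial_tf(t,u_k)\preceq p(\omega+t)\qquad(k>r,\ t\ge0).\tag{S5}$$

∎

## S3 Proof of Theorem 1

Assumption (A4) holds because all the $\varrho_h$ lie in $[1,1+1/H]$ with probability at least $(c/H)^H$. Given $\Sigma$, the posterior for $(Z,\log\tau)$ has density proportional to $e^J$ with respect to $|Z^TZ|^{-n/2}\,dZ\,d\log\tau$, where

$$J=\ell(G)+\frac n2\log|Z^TZ|+\frac12\sum_h(n\log\tau_h-\tau_hw_h)-V(\psi)+\sum_ha_{\min(h,2)}\log\varrho_h$$

and $V(\psi)=\sum_h\varrho_h=\sum_h\psi_{h-1}/\psi_h$. This measure is invariant under $Z\mapsto ZA$, for invertible $A$, and under translations of $\log\tau$.

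**Step 1: preliminary bounds.** By (S1) and the gamma tail, $\varrho_h\preceq p$ for all $h$.

Doubling $\tau_h$ changes $J$ by

$$\tfrac n2\log2-\tfrac12\tau_hw_h-\varrho_h+\tfrac12\varrho_{h+1}+O(1).$$

If $\psi_h$ is the largest scale and exceeds $1$, then $\varrho_h\le1$. Lemma 1 then gives $\tau_hw_h\ge n/2$, so $\psi_h\le2x_1/n\le C$. Together these bounds give $|\log\psi_h|\le CL$ for all $h$.

**Step 2: the draw nearly minimises an explicit function.** Let $\beta_1\ge\cdots\ge\beta_H$ be the ordered scales, with $\beta_k=\psi_{h_k}$. For a positive number $b$, write $\bar b=\min(b,1)$. For a positive sequence $\beta'$, put

$$V^*(\beta')=\sum_k\bar\beta'_{k-1}/\bar\beta'_k,\qquad\beta'_0=1.$$

We need two facts about orderings. First, any $\beta'$ has a rearrangement $\psi'$ with $V(\psi')\le V^*(\beta')+H$. To obtain it, list the terms below $1$ in their given order, and then the others in increasing order.

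Second,

$$V(\psi)\ge V^*(\psi)-H\ge V^*(\beta)-2H.\tag{S6}$$

The first inequality holds term by term. For the second, note that the path $1,\bar\psi_1,\ldots,\bar\psi_H$ crosses each gap between consecutive values of $\bar\beta$ downwards at least once. Then use $\prod_i\rho_i-1\ge\sum_i(\rho_i-1)$ for numbers $\rho_i\ge1$.

Let $\Pi_k$ be the projection onto the span of $v_1,\ldots,v_k$, and let $R_l$ be the projection onto coordinates $h_1,\ldots,h_l$. Summation by parts, with $x_{H+1}=0$, gives

$$\mathcal M:=\sum_h\tau_hw_h-\sum_k\frac{x_k}{\beta_k}=\sum_{k\le H}\sum_{l<H}(x_k-x_{k+1})\Big(\frac1{\beta_{l+1}}-\frac1{\beta_l}\Big)\{\min(k,l)-\mathrm{tr}(\Pi_kR_l)\}.\tag{S7}$$

Every term on the right is non-negative. Define

$$\mathcal E(x',\beta')=\frac n2\sum_kd\Big(\frac{x_k'}{n\beta_k'}\Big)+V^*(\beta')-\sum_kf(x_k',u_k).$$

We claim that, with high probability,

$$\mathcal E(x,\beta)+\mathcal M/2+V(\psi)-V^*(\beta)\le\mathcal E(x',\beta')+L^C\tag{S8}$$

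simultaneously for all $(x',\beta')$ with $x_k\le x_k'\le2x_k$ and $|\log\beta_k'|\le L^2/2$.

To prove this, consider the maps $(Z,\log\tau)\mapsto(ZA,\log\tau+g)$ for which the singular values of $A$ lie in $[1/2,2]$ and $\max_h|g_h|\le L^2$. Apply Lemma 1 to those whose entries are multiples of $e^{-L^3}$. The logarithm of their number is $\preceq1$. By Step 1, the derivatives of $J$ with respect to $(A,g)$ are at most $e^{CL^2}$ on this range. So no map in the range increases $J$ by more than $L^C$.

Given $(x',\beta')$, choose the map that makes the columns of $Z$ equal to $\sqrt{x_k'}\,u_k$, with scales $\beta_k'$, in the order provided by the first fact above. Up to a common constant and errors $\preceq1$, the new value of $J$ is at least $-\mathcal E(x',\beta')$. The old value is minus the left side of (S8). This proves the claim.

By (S6)–(S8), $\mathcal M\preceq1$ and $V(\psi)-V^*(\beta)\preceq1$. Moreover, no admissible change of $(x,\beta)$ lowers $\mathcal E$ by more than $L^C$. The remaining steps use this last property repeatedly.

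**Step 3: local comparisons.** Put $y_k=x_k/(n\beta_k)$, $\rho_k=\bar\beta_{k-1}/\bar\beta_k$ and $\rho_{H+1}=0$.

(i) If $\rho_k\ge2$, double $\beta_l$ for all $l\ge k$. This lowers $V^*$ by $\rho_k/2$ and raises the first term of $\mathcal E$ by at most $nH$. So $\rho_k\preceq n$ for all $k$.

Doubling $\beta_k$ alone changes $\mathcal E$ by at most $\frac n2(\log2-y_k/2)+\rho_{k+1}$. So $y_k\preceq1$ for all $k$.

By Proposition 1, it follows that $1/\beta_k\preceq1$ and $\rho_k\preceq1$ for $k\le r$. For fixed $j\ge1$,

$$y_{r+j}\le x_{r+j}/(n\bar\beta_{r+j})\preceq\omega n^{j-1}.\tag{S9}$$

(ii) For $k<r$, replacing $\beta_k$ by $x_k/n$ raises $V^*$ by at most $L^C$. Hence $d(y_k)\preceq1/n$ and $\beta_k\to s_k$. The same argument applies to $k=r$ when $\beta_r>x_r/n$, because $\rho_{r+1}$ does not then increase. Thus $\beta_r\le s_r+o(1)$.

(iii) Halving $\beta_{r+1}$ changes $\mathcal E$ by at most $\frac n2(y_{r+1}-\log2)+\rho_{r+1}$. By (S9), $\rho_{r+1}\ge n/4$, so $\beta_{r+1}\le4/n$.

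(iv) If $\beta_k\le1-c$, multiply it by $\exp(\pm n^{-1/2})$. By (i), the second-order change in $\mathcal E$ is $\preceq1$. Hence

$$\rho_k-\rho_{k+1}=\tfrac n2(1-y_k)+O(L^C\sqrt n).\tag{S10}$$

**Step 4: the shared variation matrix.** For $k\le r$, both $(x_k-x_{k+1})/n$ and $\beta_{k+1}^{-1}-\beta_k^{-1}$ exceed a positive constant. The term $l=k$ in (S7) therefore gives $\|\Pi_k-R_k\|_F^2\preceq1/n$. So $|\mathbf e_{h_k}\mp v_k|\preceq n^{-1/2}$.

By Proposition 1, column $h_k$ of $\Lambda$ equals $\pm\sqrt{\beta_k/s_k}\,\lambda_{0k}+o(\sqrt p)$ for $k\le r$. The other columns have total squared norm at most $\beta_{r+1}\|X\|_F^2\preceq p/n$. This proves the displayed formula of the theorem, with $\theta=\beta_r/s_r$.

For part (a), (S10) with $k=r+1$ gives $\rho_{r+1}\ge n/2-o(n)$. If $s_r<1$, then (S10) applies with $k=r$ and gives $y_r\ge2-o(1)$. Hence $\theta\le1/2+o(1)$.

**Step 5: the length of the chain.** Under the conditions of part (b), there is $\varepsilon\in(0,1/3)$ such that

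$$\omega n^{m-1}\le n^{-3\varepsilon},\qquad p\omega\le n^{m+1-3\varepsilon}.$$

By (S9), $y_{r+j}=o(1)$ for $1\le j\le m$. By (S10), $\rho_{r+j}\ge n/3$ for these $j$. So $\beta_{r+m}\le(3/n)^m$.

We claim that $\rho_{r+m+1}<n^{1-\varepsilon}$. If not, then for every $k>r+m$,

$$x_k=ny_k\beta_k\preceq n^{-m+\varepsilon},\qquad x_k\preceq\omega.$$

Double both $x_k$ and $\beta_k$ for all such $k$. The first term of $\mathcal E$ is unchanged, and $V^*$ falls by at least $n^{1-\varepsilon}/2$. By (S5), the last term changes by $\preceq p\omega n^{-m+\varepsilon}\le n^{1-2\varepsilon}$. This contradicts (S8).

**Step 6: the global comparison.** Fix $b>0$. Replace $\beta_r$ by $b$, and multiply $\beta_{r+1},\ldots,\beta_{r+m}$ by $\bar b/\bar\beta_r$. This ratio lies in $[c,L^C]$.

The ratios $\rho_{r+1},\ldots,\rho_{r+m}$ are unchanged, while $\rho_r$ and $\rho_{r+m+1}$ remain $o(n)$. Each of the $m$ terms $d(y_{r+j})$ changes by $\log(\bar b/\bar\beta_r)+o(1)$. Hence (S8) gives

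$$\chi_n(\beta_r)\le\chi_n(b)+o(1),\qquad\chi_n(b)=\log b+\frac{x_r}{nb}+m\log\bar b.$$

So $\beta_r$ stays in a compact subset of $(0,\infty)$. It converges to the minimiser of

$$\chi(b)=\log b+s_r/b+m\log\bar b$$

whenever that minimiser is unique.

On $(0,1]$ the minimiser is $\min\{s_r/(1+m),1\}$, and on $[1,\infty)$ it is $\max(s_r,1)$. For $1<s_r<1+m$, the first is the better exactly when

$$(1+m)\Big\{\log\frac{s_r}{1+m}+1\Big\}<\log s_r+1,$$

that is, when $s_r<s^*$. Since $1<s^*<1+m$, we conclude that $\beta_r\to s_r/(1+m)$ if $s_r<s^*$, and $\beta_r\to s_r$ if $s_r>s^*$.

In the latter case, suppose that $\psi_{h-1}\ge\beta_r$ and $\psi_h\le\beta_{r+1}$ for some $h\ge2$. Then the $h$th term of $V(\psi)$ exceeds that of $V^*(\psi)$ by $(\psi_{h-1}-1)/\psi_h\ge cn$. The argument for (S6) gives $V(\psi)-V^*(\beta)\ge cn-2H$, which contradicts Step 2. So the $r$ large scales occupy the last $r$ positions, and Step 4 completes the proof. ∎

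## S4 Proof of Theorem 2

When all the $\varrho_h$ lie in $[1,1+1/H]$, the Wishart density of $B^{-1}$ is at least $e^{-L^C}$ on the symmetric matrices within $1/(2H)$ of $I$ entrywise. This set has volume at least $e^{-L^C}$, so (A4) holds.

Put $T=Z^TZ+(\varsigma-2)\Psi$. By (3), given $Z$ and $\Psi$, we have $B^{-1}\sim\mathrm W_H(n+\varsigma+H-1,T^{-1})$. By the standard concentration of Wishart matrices, with high probability,

$$(1-\varepsilon_n)T/n\le B\le(1+\varepsilon_n)T/n,\qquad\varepsilon_n\preceq n^{-1/2}.\tag{S11}$$

Given $B$, halving $\psi_h$ changes the log-density of $\log\psi$ by

$$\tfrac14(\varsigma-2)\psi_h(B^{-1})_{hh}-\varrho_h+\tfrac12\varrho_{h+1}+O(H).$$

If $\psi_h$ is the largest scale and exceeds $1$, then $\varrho_h\le1$. Lemma 1 then gives

$$\psi_h\preceq1/(B^{-1})_{hh}\le B_{hh}\le C(x_1+\psi_h)/n.$$

Since $x_1\le Cn$, we obtain $\Psi\preceq1$.

Now (S11) gives $B-Z^TZ/n\preceq n^{-1/2}$. By part 1 of Proposition 1,

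$$\Delta-M^TM/n=X(B-Z^TZ/n)X^T\preceq p/\sqrt n.$$

The same part gives $(M^TM-M_0^TM_0)/n\preceq p/\sqrt n$. Also

$$M_0^TM_0/n-\Delta_0=\Lambda_0(F_0^TF_0/n-I)\Lambda_0^T\preceq p/\sqrt n.$$

Since $\Sigma$ is bounded, the first assertion follows.

By (S11) and part 3 of Proposition 1, the $(r+1)$th eigenvalue of $B$ is $\preceq1/n$. So that of $\Delta=XBX^T$ is $\preceq p/n$. The first $r$ eigenvalues of $\Delta$ are of order $p$ by the first assertion. ∎

## S5 Proof of Theorem 3

Let $\mathcal A\subseteq\{1,\ldots,H-1\}$ be the active set. Considering the event $\upsilon_1\ge1-1/(2H)$ shows that $\mathcal A=\emptyset$ has prior probability at least $e^{-L^C}$, which gives (A4). Considering the event that $\upsilon_l\le1/(2H)$ for all $l<H$ gives the same bound for $\mathcal A=\{1,\ldots,H-1\}$.

Condition on $G$. The likelihood does not depend on the orthogonal matrix $O=(v_1,\ldots,v_H)$, and $w_h=\sum_kx_kO_{hk}^2\le Cn$. Integrate out the active scales and apply Stirling's formula. With respect to the prior for $\mathcal A$ and Haar measure for $O$, the conditional posterior has density proportional to

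$$\exp\Big\{-\sum_{h\in\mathcal A}\varphi_1(w_h)-\sum_{h\notin\mathcal A}\varphi_0(w_h)+O(L)\Big\},$$

where

$$\varphi_1(w)=\frac n2\Big(1+\log\frac{w+2b_\theta}n\Big),\qquad\varphi_0(w)=\frac n2\Big(\log\theta_\infty+\frac w{n\theta_\infty}\Big).$$

Both functions are concave. The matrix $(O_{hk}^2)$ is doubly stochastic, so by Birkhoff's theorem the sum in the exponent is minimised when $w$ is a permutation of $x$. With $l$ inactive columns, the minimum is $\sum_k\varphi_1(x_k)$ plus the sum of the $l$ smallest of the numbers

$$\zeta_k=\varphi_0(x_k)-\varphi_1(x_k).$$

By Proposition 1,

$$\zeta_k=\frac n2\{d(s_k/\theta_\infty)+o(1)\}\quad(k\le r),\qquad\zeta_k\ge\frac n2(\log n-C)\quad(k>r).$$

At most one $s_k$ equals $\theta_\infty$. So all the $\zeta_k$, except possibly the smallest, exceed $cn$. The minimum for any $l\ge2$ therefore exceeds the minimum for $l=1$ by at least $cn$.

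For $l=1$, the minimum is attained to within $1$ on a ball of radius $n^{-3}$ about a permutation matrix. This ball has Haar measure at least $e^{-L^C}$. The posterior odds of $l\ge2$ against $l=1$ are thus at most $e^{-cn+L^C}\to0$. ∎

## S6 Proof of Theorem 4

Again put $Z=F\Psi^{1/2}$. Let $g$ be the $t_\nu$ density. For $0\ne\gamma\in\mathbb R^H$, let $g_\gamma$ be the density of $\sum_h\gamma_h\xi_h$, where the $\xi_h$ are independent with density $g$. Define

$$\mathcal L(\gamma)=\int\log g_\gamma\,d\mu.$$

Put $\hat y=Y^TF_0/|F_0|^2$. Let $g_{\gamma,j}$ be the convolution of $g_\gamma$ with $\mathrm N(0,\sigma_{0j}^2/|F_0|^2)$, and set

$$\mathcal L_n(\gamma)=p^{-1}\sum_j\log g_{\gamma,j}(\hat y_j).$$

**Step 1: behaviour of $\mathcal L_n$.** The empirical law of the $\hat y_j$ converges to $\mu$ and has bounded second moments. Locally uniformly in $\gamma\ne0$, we have $|\log g_{\gamma,j}(\lambda)|\le C\log(2+|\lambda|)$. Hence $\mathcal L$ is continuous, and $\mathcal L_n\to\mathcal L$ uniformly on compact subsets of $\mathbb R^H\setminus\{0\}$.

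Put $b=|\gamma|+n^{-1/2}$. Then $g_{\gamma,j}\le C/b$. The density $g_{\gamma,j}$ is symmetric and unimodal, so Chebyshev's inequality also gives $g_{\gamma,j}(\lambda)\le Cb^2/|\lambda|^3$. At least half of the $|\hat y_j|$ exceed a positive constant. Therefore

$$\mathcal L_n(\gamma)\le C-\tfrac12|\log b|.\tag{S12}$$

The same bound holds for $\mathcal L$, with $b=|\gamma|$.

**Step 2: two columns fit better than one.** Among vectors with a single non-zero entry, $\mathcal L$ is maximised at some $(\gamma_1,0,\ldots,0)$ with $\gamma_1>0$. Let $g_1$ be the corresponding density, and put $u=\lambda^2/(\nu\gamma_1^2+\lambda^2)$. Stationarity gives

$$\int u\,d\mu=\frac1{\nu+1}=\int u\,g_1\,d\lambda.$$

Direct differentiation gives

$$\gamma_1^2\,g_1''/g_1=(1+1/\nu)\,q(u),\qquad q(u)=(1-u)\{(\nu+3)u-1\}.$$

In particular, $\int q\,g_1\,d\lambda=0$.

Let $g_0$ be the density of $\mu$. Since $\log(g_0/g_1)$ is strictly concave in $\lambda^2$, the set $\{g_0>g_1\}$ corresponds to a non-degenerate interval of values of $u$. Let $l$ be the chord of the strictly concave function $q$ over this interval. Then $(q-l)(g_0-g_1)\ge0$, with strict inequality inside the interval, and $\int l\,(g_0-g_1)\,d\lambda=0$. Hence $\int q\,d\mu>0$.

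The first three derivatives of $g_1$ are bounded by multiples of $g_1$. Taylor's theorem for $|t|\le1$, and positivity for $|t|>1$, give

$$\frac{g_1(\lambda-t)}{g_1(\lambda)}\ge1-t\,\frac{g_1'}{g_1}(\lambda)+\frac{t^2}2\,\frac{g_1''}{g_1}(\lambda)-C\min(|t|^3,t^2).$$

Put $t=\gamma_2\xi_2$ and take expectations. Then take logarithms and integrate against $\mu$. As $\gamma_2\to0$,

$$\mathcal L(\gamma_1,\gamma_2,0,\ldots,0)\ge\mathcal L(\gamma_1,0,\ldots,0)+c\gamma_2^2-o(\gamma_2^2).$$

So some $\gamma'$ has a larger value of $\mathcal L$ than every vector with a single non-zero entry.

**Step 3: the posterior uses two columns.** Associate with $Z$ the vector $\gamma=Z^TF_0/|F_0|^2$. Let $Y_\perp$ hold the coordinates of the columns of $Y$ in the orthogonal complement of $F_0$. Up to a factor free of $Z$, the likelihood with $X$ integrated out is

$$e^{p\mathcal L_n(\gamma)}\,q_Z(Y_\perp\mid\hat y),$$

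where $q_Z$ is a conditional density.

Given $F_0$, the matrix $Y_\perp$ is in truth independent of $\hat y$, with a normal density $q_0$. Hence $q_Z/q_0$ has expectation $1$ for each $Z$. By Markov's inequality, its integral against the prior is at most $n$ with high probability.

At $Z'=F_0\gamma'^T$, we have $q_{Z'}=q_0$. If $\|Z-Z'\|_F\le n^{-K}$ with $K$ large, the likelihood of each column of $Y$ is at least $1-1/p$ times its value at $Z'$. To see this, note that $g_{\gamma',j}(\hat y_j)\ge n^{-C}$. The integral over the corresponding row of $X$ may therefore be restricted to a ball of polynomial radius, and on that ball the normal exponent changes negligibly.

This neighbourhood of $Z'$ has prior probability at least $e^{-Cn\log n}=e^{-o(p)}$. So for each $\varepsilon>0$, the posterior probability that $\mathcal L_n(\gamma)<\mathcal L_n(\gamma')-\varepsilon$ is at most $e^{-\varepsilon p+o(p)}$.

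By Steps 1 and 2, with high probability two entries of $\gamma$ exceed a positive constant in modulus. The corresponding columns $h$ and $h'$ satisfy $w_h,w_{h'}\ge cn$.

**Step 4: the two columns give two eigenvalues.** Given $Z$, halve every $\tau_l$. Lemma 1 gives $\sum_l\tau_lw_l\le2Hn$. Hence $\psi_h,\psi_{h'}\ge c$. Label the two columns so that $\psi_h\ge\psi_{h'}$.

Fix a large constant $T$. For every ordered pair of columns, and every multiple $t$ of $1/n$ in $[-T,T]$, consider the map

$$X_{h'}\mapsto2(X_{h'}-tX_h),\qquad Z_{h'}\mapsto Z_{h'}/2,\qquad Z_h\mapsto Z_h+tZ_{h'}.$$

It preserves $M$ and has Jacobian $2^{p-n}$. If $\psi_h\ge\psi_{h'}$ or $t=0$, it lowers the prior log-density of $Z$ by at most $Cn$. Since

$$\log g(0)-\tfrac34x^2\le\log g(x)\le\log g(0),$$

it lowers the prior log-density of $X$ by at most $3|X_{h'}-tX_h|^2$. Lemma 1 therefore gives $|X_{h'}-tX_h|^2\ge p/5$ for all these $t$. Taking $t=0$ shows that every column of $X$ has squared norm at least $p/5$.

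Suppose that $\|\Delta\|<\|\Delta_0\|+p$. Then $|X_h|^2+|X_{h'}|^2\le Cp$, so the regression coefficient of $X_{h'}$ on $X_h$ is bounded by a constant, and we may assume that $T$ exceeds it. The Gram matrix of $(X_h,X_{h'})$ then has determinant at least $cp^2$ and trace at most $Cp$. Both of its eigenvalues are thus at least $cp$.

Since $\Delta\ge c(X_hX_h^T+X_{h'}X_{h'}^T)$, the matrix $\Delta$ has two eigenvalues of at least $cp$. As $\Delta_0$ has rank one, the last assertion follows from Weyl's inequality. ∎
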